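\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OL}{O(L^{-\infty})}
\newcommand{\fA}{\mathfrak{A}}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Equivalence of topological and scattering approaches for interacting quantum pumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For independent electrons, the Chern number of a gapped pump equals the winding number of the reflection matrix of a long piece of it placed between leads. We prove this equivalence for lattice fermions with finite range interactions of arbitrary strength. The leads are free and gapless, the contacts are weak but independent of the length, and edge levels are assumed to cross the Fermi energy one electron at a time. We show that scattering at the Fermi energy is elastic and that the B\"uttiker--Pr\^etre--Thomas formula gives the adiabatic limit at fixed length. The charge drawn from a lead equals the Niu--Thouless integer in mean square, up to an error smaller than any inverse power of the length.
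\end{abstract}

\section{Introduction}

A quantum pump moves charge between unbiased leads by a slow, cyclic change of its parameters. The charge per cycle can be computed in two ways. The topological approach \cite{Th,NT} considers an infinite gapped chain and finds an integer $Q_T$. The scattering approach \cite{BTP,B,AEGSS} considers a finite sample between gapless leads and expresses the mean charge $\langle Q_{BPT}\rangle$ through the scattering matrix at the Fermi energy. Br\"aunlich, Graf and Ortelli \cite{BGO}, extending \cite{COMN,GO}, proved that the two agree for long samples of independent electrons.

The argument of Niu and Thouless \cite{NT} was meant to cover interactions, and on the topological side it has since been made rigorous \cite{BDF,BBDF,KS}. Whether the integer is also the charge delivered to the leads is a different question. In the scattering approach the driving rate $\eps$ tends to zero at fixed length $L$. The coupled system has no gap, and a cycle lasts far longer than a signal needs to cross the sample. Hence adiabatic theorems based on a bulk gap \cite{HT}, in which $L\to\infty$ comes first, do not apply. Even an error $\ep{-L}$ in the current is too large, since it is integrated over a time $1/\eps$. Moreover, an interacting sample scatters inelastically, so that a unitary scattering matrix is not given in advance.

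In this article we construct the scattering description of an interacting pump at zero temperature and prove that it agrees with the topological one. The agreement extends to fluctuations: the pumped charge is $Q_T$ with probability $1-\OL$. Neither weak interactions nor spatial periodicity are required. There are two restrictions. The contacts are tunnel contacts, whose strength is small but is kept fixed in all limits; in this respect \cite{BGO} is not a special case. And the ground state of the isolated sample changes by one electron at a time, which excludes Kondo degeneracies at its ends.

The closest earlier work is non-rigorous. Unitarity at the Fermi energy was obtained in perturbation theory in \cite{LA,O}, and pumping formulae for interacting dots in \cite{AA,SGKF,SO}. Meidan, Micklitz and Brouwer \cite{MMB} classified interacting spin pumps with weak contacts by their reflection matrices. Edge level crossings were compared numerically with Chern numbers in \cite{KH}. The rigorous scattering theory known to us concerns steady states, for weak interactions \cite{BM,FMU,CMP}, for a fixed sample at positive temperature \cite{JP}, or off resonance \cite{CM}. The low temperature adiabatic theorem of \cite{GLMP} is for driving of small amplitude.

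Several of our tools are borrowed. Filtering by time averages is due to Hastings \cite{Ha}, and its use in splitting a current follows \cite{BBDF}. M\o ller morphisms from integrable commutators go back to \cite{BM}. We also use versions of the Schrieffer--Wolff transformation, of the weak coupling Markov approximation, and of the pull-through formula.

Section~\ref{s2} contains the results, the main one being Theorem~\ref{thm2}. In Section~\ref{s3} we express low energy observables through the incoming fields. The theorems are proved in Section~\ref{s4}, and an adiabatic estimate in the Appendix.

\section{Main results}\label{s2}

The topological description refers to a chain with a fixed finite number of fermionic modes at each site $x\in\mathbb Z$ and with Hamiltonian $\sum_xh_x(s)$, $s\in\mathbb R/2\pi\mathbb Z$. The self-adjoint terms $h_x(s)$ conserve the particle number and are supported in $[x,x+r]$. They are smooth in $s$, and they and each of their derivatives are bounded uniformly in $x$. They include the chemical potential, so that the Fermi energy is $0$. The current is $J=-\I\sum_x[h_x,N_-]$, where $N_-$ counts the particles at sites $x\le0$. We assume:

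\medskip\noindent
{\bf (B)} For each $s$ the chain has a unique ground state. Its GNS Hamiltonian $H_\infty(s)$ has the simple eigenvalue $0$, with eigenvector $\Omega_s$, and no other spectrum below some fixed $\Delta>0$.

\medskip\noindent
The charge per cycle given by adiabatic perturbation theory \cite{NT} is
\begin{equation}\label{QT}
Q_T=\oint ds\sum_x2\operatorname{Im}\langle J\Omega_s,H_\infty(s)^{-2}\dot h_x\Omega_s\rangle\,,
\end{equation}
where $\dot{}=\partial/\partial s$ and the inverse is set to zero on $\Omega_s$. The sum will be seen to converge absolutely.

For the scattering description we cut out the sample $[-L,L]$, with $L\ge4r$ ranging over an unbounded set. Its Hamiltonian $H_S(s)$ is the sum of the $h_x$ supported there. Boundary terms within distance $r$ of the ends may be added, subject to the same conditions as the $h_x$, uniformly in $L$. Let $a_\alpha$ be annihilation operators at the left end for $1\le\alpha\le n$, and at the right end for $n<\alpha\le2n$. Let $E_0\le E_1\le\dots$ be the eigenvalues of $H_S(s)$ on its whole Fock space. The assumption on the edges is:

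\medskip\noindent
{\bf (E)} There are $\Delta,\kappa>0$ such that, for all $L$ and $s$, $E_2-E_0\ge\Delta$. If $E_1-E_0<\Delta$, then the two lowest levels have, in some order, normalized eigenvectors $\varphi_0,\varphi_1$ with $N$ and $N+1$ particles, and $\sum_\alpha|\langle\varphi_0,a_\alpha\varphi_1\rangle|^2\ge\kappa$. At $s=0$ we have $E_1-E_0\ge\Delta$.

\medskip\noindent
Thus the gap of the sample may close, but only through a single electron level which is coupled to a lead.

The leads have one-particle space $\mathfrak h=L^2(\mathbb R_k,\mathbb C^{2n})$, where $k$ is the energy. Their fields $\psi_\alpha(k)$ act on the Fock space of particles ($k>0$) and holes ($k<0$) over the Fermi sea $\Omega$, and $H_{\rm leads}=d\Gamma(|k|)$. The coupled system is
\begin{equation}\label{H}
H=H_0+gV\,,\qquad H_0=H_S(s)+H_{\rm leads}\,,\qquad
V=\sum_\alpha\bigl(a_\alpha^*\psi_\alpha(v)+\psi_\alpha^*(v)a_\alpha\bigr)\,.
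\end{equation}
Here $v\in L^2(\mathbb R)$ is real and smooth near $0$, with $v(0)>0$. For a tight binding half-line, $v^2$ is the local density of states at its first site.

Let $\tau_t(A)=\ep{\I Ht}A\ep{-\I Ht}$ and $E=\inf\sigma(H)$. As $E$ need not be an eigenvalue, ground state expectations are defined by
\begin{equation}\label{gs}
\omega(A)=\lim_j\langle\zeta_j,A\zeta_j\rangle\,,\qquad\|\zeta_j\|=1\,,\quad(H-E)\zeta_j\to0\,.
\end{equation}
The retarded Green function is the matrix valued distribution
\[
G(k)=-\I\int_0^\infty\ep{\I kt}\mathcal A(t)\,dt\,,\qquad
\mathcal A_{\alpha\beta}(t)=\omega\bigl(\{\tau_t(a_\alpha),a_\beta^*\}\bigr)\,,
\]
and the matrix of elastic amplitudes at the Fermi energy is
\begin{equation}\label{S}
S(s)=1-2\pi\I g^2v(0)^2G(0)=\begin{pmatrix}R&T'\\T&R'\end{pmatrix}\,.
\end{equation}
Without interactions this is the usual scattering matrix.

The pump is operated along a fixed smooth path $(s(u),g(u))$, $0\le u\le1$, which is constant near both ends. The coupling is first raised from $0$ to $g$ at $s=0$, then $s$ runs through one cycle, and then the coupling is lowered to $0$. Let $U(t)$ be the propagator of $H(u=\eps t)$. The initial state $\Psi_0$ is the product of $\Omega$ and the ground state of $H_S(0)$, and the final state is $\Psi^\eps=U(1/\eps)\Psi_0$. The charge $Q$ taken from the left lead is the number of its holes minus that of its particles.

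\begin{thm}\label{thm1}
Assume (E). There is $g_0>0$, depending only on $\Delta,\kappa,v,n$, such that the following holds for $0<g\le g_0$ and every $L$.
\begin{enumerate}
\item $\mathcal A(t)$ exists and does not depend on the sequence in (\ref{gs}). The distribution $G$ is smooth near $k=0$. The matrix $S(s)$ is unitary and smooth in $s$.
\item With $P_l$ the projection onto the left channels,
\begin{equation}\label{bpt}
\langle Q_{BPT}\rangle:=\lim_{\eps\to0}\langle\Psi^\eps,Q\Psi^\eps\rangle=\frac1{2\pi\I}\oint\tr\bigl((dS)S^*P_l\bigr)\,.
\end{equation}
\end{enumerate}
\end{thm}

The threshold $g_0$ involves neither $L$ nor the size of the $h_x$. We may therefore fix $g$ and compare the two approaches.

\begin{thm}\label{thm2}
Assume (B) and (E), and fix $0<g\le g_0$. Then $Q_T\in\mathbb Z$ and, as $L\to\infty$:
\begin{enumerate}
\item $T(s)$ and $T'(s)$ are $\OL$, uniformly in $s$.
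\item The pump transfers the charge $Q_T$ without noise:
\[
\limsup_{\eps\to0}\|(Q-Q_T)\Psi^\eps\|=\OL\,.
\]
\item For large $L$ the winding number of $\det R(s)$ equals $Q_T$, and
\[
\langle Q_{BPT}\rangle=Q_T+\OL\,.
\]
\end{enumerate}
\end{thm}

\noindent{\bf Example.} Consider the Rice--Mele--Hubbard pump with any repulsion $U_0\ge0$,
\[
h_x=U_0(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)+(-1)^xm_sn_x-t(s+\pi x)\sum_\sigma(a^*_{x\sigma}a_{x+1,\sigma}+{\rm h.c.})\,.
\]
Let $m_s=m\cos s$ with $m>U_0/2$, and let $t$ be positive on $(0,\pi)$ and zero on $[\pi,2\pi]$. At each $s$ the chain consists of dimers. The lowest singlet of a dimer is simple, with energy at most $-|m_s|-((|m_s|-U_0/2)^2+2t^2)^{1/2}$. This is below the lowest energy in the other sectors, $\min(-U_0/2,-(m_s^2+t^2)^{1/2})$, so (B) holds. For even $L$ one end site is unpaired. With a weak Zeeman field on the end sites, its occupation changes in single steps, and (E) holds if both spins are contacted. By the stability of gapped product states \cite{Ya}, the assumptions survive small perturbations coupling the dimers.

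\medskip
We close this section with the idea of the proof. Decrease $\Delta$ so that $v$ is smooth and positive on $[-3\Delta,3\Delta]$, and set $\delta=\Delta/40$. Fix a real, even Schwartz function $f$ such that $\hat f(k)=\int\ep{\I kt}f(t)dt$ is supported in $(-\delta,\delta)$ and equals $1$ near $0$. With $f_1(t)=\int_{-\infty}^tf-1_{t>0}$, put
\begin{equation}\label{filter}
\bar A=\int f(t)\tau_t(A)\,dt\,,\qquad\mathcal IA=\int f_1(t)\tau_t(A)\,dt\,,\qquad\text{so that}\quad A=\bar A+\I[H,\mathcal IA]\,.
\end{equation}
The slow part $\bar A$ changes the energy by at most $\delta$. The fast part is integrated by
\begin{equation}\label{ibp}
\int U^*\I[H,B]U\,dt=U^*BU\Big|_0^{1/\eps}-\eps\int U^*B'U\,dt\,.
\end{equation}
Here and below $B'=\partial B/\partial u$, and integrals containing $U$ run over $0\le t\le1/\eps$, with operators evaluated at $u=\eps t$. The fast part of the current produces $Q_T$. The slow part describes tunneling through the sample. We show that it is equivalent to a very small observable of the incoming Fermi seas, whose time integral stays small however long the cycle is. In detail:

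\begin{lm}\label{main}
Assume (E) and $0<g\le g_0$.
\begin{enumerate}
\item At fixed $L$, $\|(H(1)-E(1))\Psi^\eps\|=O(\eps)$.
\item $\limsup_{\eps\to0}\|\int U^*\bar JU\Psi_0\,dt\|=\OL$.
\item There are real numbers $Q_L$ with
\[
\limsup_{\eps\to0}\Bigl\|\eps\int U^*(\mathcal IJ)'U\Psi_0\,dt+Q_L\Psi_0\Bigr\|=\OL\,.
\]
If (B) holds, then $Q_L\to Q_T$.
\end{enumerate}
\end{lm}

\section{Incoming observables}\label{s3}

From now on operators are even or odd, $[A,B]$ is the graded commutator, and $\langle t\rangle=1+|t|$. A function or sequence is \emph{rapid} if it decays faster than any power. A family $X(u)$ is \emph{tame} if it is smooth in norm, and it and each derivative are bounded by a power of $L$. By \emph{interpolation} we mean the Landau--Kolmogorov inequality
\[
\sup_u\|\partial_u^pX\|^2\lesssim\sup_u\|X\|\,\max_{q\le2p}\sup_u\|\partial_u^qX\|\,.
\]
In particular, if a tame family is $\OL$, so are its derivatives.

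We also use the Lieb--Robinson bound \cite{NSY}: if the supports of $A$ and $B$ are at distance $D$, then
\begin{equation}\label{LR}
\|[\tau_t(A),B]\|\le C|\operatorname{supp}A|\,\|A\|\,\|B\|\,\ep{C|t|-D}\,,
\end{equation}
uniformly in $L$ and $s$. It holds for the infinite chain and for the dynamics $\tau^S_t$ of the sample. It also holds for (\ref{H}): each lead may be merged with its end site, and on-site terms, even unbounded ones, do not enter the bound.

\medskip\noindent{\bf Localized operators.}
We first remove the singularities of $v$. Add to each channel a decoupled copy of its modes with $|k|\ge\Delta$, in their ground state. Rotate the two copies into each other by a smooth angle which is $0$ for $|k|\le\Delta$ and $\pi/2$ for $|k|\ge2\Delta$. This preserves energy, charge and Fermi sea. Each channel now consists of a gapless part, with form factor $v_1\in C_c^\infty$ equal to $v$ on $[-\Delta,\Delta]$, and of a part with gap $\Delta$. Henceforth $\psi$ denotes the gapless fields, $H_f$ their Hamiltonian, and $\sigma_t(A)=\ep{\I H_ft}A\ep{-\I H_ft}$.

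Let $(e_j)_{j\ge1}$ list, by increasing degree, the Hermite functions in all channels and their multiples by $\I$. They are uniformly bounded and form an orthonormal basis of $\mathfrak h$ over $\mathbb R$. Integrating by parts, respectively applying the oscillator Hamiltonian, we get for all $m$
\begin{equation}\label{herm}
|\langle e_j,\ep{\I kt}e_l\rangle|\lesssim\min\bigl((jl)^m\langle t\rangle^{-m},\ j^{-m}l^m\langle t\rangle^{2m}\bigr)\,.
\end{equation}
Set $\gamma(\xi)=\psi(\xi)+\psi^*(\xi)$ and $\gamma_j=\gamma(e_j)$. Then $[\gamma_j,\gamma_l]=2\delta_{jl}$ and $\sigma_t(\gamma(\xi))=\gamma(\ep{\I kt}\xi)$. We call $A$ \emph{localized} if the submultiplicative norms
\[
|A|_m=\|A\|+\sum_jj^m\|[\gamma_j,A]\|
\]
are all finite. For a sample operator, $|A|_m=\|A\|$. Let $\fA$ consist of the localized elements of the $C^*$-algebra generated by the $\gamma_j$. For any bounded $A$ and $B\in\fA$,
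\begin{equation}\label{comm}
\|[A,B]\|\le\sum_{j\le l}\|[\gamma_j,A]\|\,\|[\gamma_l,B]\|\,.
\end{equation}
Indeed, the maps $\mathbb E_jB=B-\frac12\gamma_j[\gamma_j,B]$ are commuting contractions, and $[\gamma_j,\mathbb E_jB]=0$. The operator $B_l=\prod_{j>l}\mathbb E_jB$ commutes with all $\gamma_j$, $j>l$. By irreducibility it is a polynomial in $\gamma_1,\dots,\gamma_l$. Also $B_l\to B$ and $\|B_l-B_{l-1}\|\le\frac12\|[\gamma_l,B]\|$. In $[A,B_l-B_{l-1}]$ we may replace $A$ by $A-\mathbb E_1\cdots\mathbb E_lA$, which has norm at most $\frac12\sum_{j\le l}\|[\gamma_j,A]\|$. This proves (\ref{comm}).

The argument also shows that every localized operator on the Fock space of $\psi$ lies in $\fA$. It applies equally with one further fermion $d$, whose two Majorana operators are then put at the head of the list.

By (\ref{herm}), the norms $|\cdot|_m$ of a localized operator grow at most polynomially under the evolution by $H_0$, uniformly in $L$. By (\ref{herm}, \ref{comm}),
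\begin{equation}\label{asab}
\|[A,\sigma_t(B)]\|\lesssim\langle t\rangle^{-m}|A|_m|B|_{m+1}\,,\qquad(B\in\fA)\,.
\end{equation}

A tame family is \emph{admissible} if each $|A|_m$ is bounded by a power of $L$. An even sample operator is \emph{central} if its norm is bounded by a power of $L$ and it differs by $\OL$ from one supported in $[-L/2,L/2]$. We write $\langle A\rangle_S$ for the average over the ground states of $H_S$, and $\Pi=1(H-E\le7\delta)$.

\begin{lm}\label{moller}
Assume (E). There is $g_0=g_0(\Delta,\kappa,v,n)>0$ such that for fixed $0<g\le g_0$ there are linear maps $\Phi=\Phi_u$ from localized operators to $\fA$ with the following properties. They preserve $1$, adjoints, parity and charge, and:
\begin{enumerate}
\item For each $m$ there is $m'$ such that, uniformly in $u$, $L$ and $t\ge0$,
\[
|\Phi(A)|_m+\langle t\rangle^m\bigl\|\bigl(\tau_t(\bar A)-\sigma_t(\Phi(A))\bigr)\Pi\bigr\|\lesssim|A|_{m'}\,.
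\]
\item If $A$ is admissible, then $\Phi(A)$ is tame in every norm $|\cdot|_m$. The same holds with $s$ as the parameter, at fixed coupling.
\item If $A$ is central, then $\Phi(A)-\langle A\rangle_S$ and $(\bar A-\langle A\rangle_S)\Pi$ are $\OL$.
\end{enumerate}
\end{lm}

\noindent{\bf Proof.}
We distinguish the \emph{blockade} regime $E_1-E_0>\Delta/4$ and the \emph{resonant} regime $E_1-E_0<\Delta/2$. It suffices to construct $\Phi$ in each. The two maps are then combined by a partition of unity in the variable $E_1-E_0$, which is tame because both eigenvalues are simple and uniformly isolated in the overlap. The coupling varies only in the blockade regime. We write $g$ for $g(u)$.

\smallskip\noindent\emph{Step 1: exact reduction to at most one level.}
Let $P_S$ project onto the lowest level of $H_S$, respectively the lowest two. Let $P$ be the product of $P_S$ and the projection onto the vacuum of the gapped lead modes. Then $H_0\ge E_0+10\delta$ on $\Ran(1-P)$.

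In this step $O(g^p)$ refers to all norms $|\cdot|_m$, with constants depending only on $\Delta,v,n,m$. The unitaries $\Gamma_t=\ep{-\I H_0t}\ep{\I Ht}$ satisfy
\[
-\I\partial_t\Gamma_t=\Gamma_tH-H_0\Gamma_t=gV_t\Gamma_t\,,\qquad V_t=\ep{-\I H_0t}V\ep{\I H_0t}\,.
\]
Hence $\|[\gamma_j,\Gamma_t]\|\le g|\int_0^t\|[\gamma_j,V_{t'}]\|dt'|$. So $\Gamma_t-1$ and $[H_0,\Gamma_t]$ are $O(g)$, up to powers of $\langle t\rangle$. In particular $\tau_t(A)$ and $\bar A$ are localized if $A$ is. For $F=\int f(t)\Gamma_t\,dt$, both $F-1$ and $[H_0,F]$ are $O(g)$, while
\[
FF^*-1=(F-1)(F-1)^*-\int f(t)(\Gamma_t-1)^*(\Gamma_t-1)\,dt
\]
and its commutator with $H_0$ are $O(g^2)$.

The Leibniz rule gives $|B^p|_m\le p\|B\|^{p-1}|B|_m$. Thus power series in these operators, and their commutators with $H_0$, converge in all norms under a single smallness condition on $g$. We may therefore define
\[
Z=(FF^*)^{-1}\,,\qquad Z_P=PZP\ \text{ on }\Ran P\,,\qquad W=F^{-1}Z_P^{-1/2}P=P+O(g)\,.
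\]
The operator $W$ maps $\Ran P$ isometrically onto $F^{-1}\Ran P$. From $FHF^{-1}=H_0+g\int fV_t\,dt+O(g^2)$ we obtain on $\Ran P$
\[
H_e:=W^*HW=Z_P^{-1/2}PZ\,(FHF^{-1})\,Z_P^{-1/2}=H_0+g\int f(t)PV_tP\,dt+O(g^2)\,.
\]
In the blockade regime $PV_tP=0$ by charge conservation. In the resonant regime $P_Sa_\alpha P_S=t_\alpha d$, where $d=|\varphi_0\rangle\langle\varphi_1|$ and $\sum|t_\alpha|^2\ge\kappa$. Up to an additive constant,
\begin{equation}\label{He}
H_e=H_f+E_d\,d^*d+g\bigl(d^*\psi(w)+\psi^*(w)d\bigr)+g^2Y\,,\qquad Y=Y^*=O(1)\,,
\end{equation}
with $|E_d|<\Delta/2$ and $w_\alpha(k)=t_\alpha\hat f(k-E_d)v_1(k)$. Note that $|w(E_d)|^2\ge\kappa v(E_d)^2$. In the blockade regime all terms containing $d$ are absent.

By the support of $\hat f$, $F$ maps $\Ran1(H\le b)$ into $\Ran1(H_0\le b+\delta)$. Moreover $E\le E_0$, since $V$ has mean zero in a ground state of $H_0$. Hence $\Ran W$ contains $\Ran1(H-E\le8\delta)$. On this invariant subspace $W^*$ intertwines $H$ and $H_e$, and $\bar A$ maps $\Ran\Pi$ into it. Therefore
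\begin{equation}\label{inter}
\tau_t(\bar A)\Pi=W\ep{\I H_et}B\ep{-\I H_et}W^*\Pi\,,\qquad B:=W^*\bar AW\,.
\end{equation}

\smallskip\noindent\emph{Step 2: decay of commutators.}
We may assume $A=A^*$. Write $X(t)=\ep{-\I H_et}X\ep{\I H_et}$ for $t\ge0$, and
\[
Y=Y_0+Y_1d^*d+d^*Y_2+Y_2^*d\,,\qquad Y_i\in\fA\,,\quad Y_1=Y_1^*\,.
\]
Introduce the rapid sequence $\rho_j=|\langle e_j,w\rangle|+\sum_{l\ge j}\|[\gamma_l,Y]\|^{1/2}$, and
\[
\rho(\xi)=\sum_j\rho_j|\langle e_j,\xi\rangle|\,,\qquad x(t)=\|[B,d(t)]\|\,,\qquad y(t)=\sum_j\rho_j\|[B,\gamma_j(t)]\|\,.
\]
We claim that the bounded functions $x$ and $y$ are rapid. In this step the constants in $\lesssim$ depend only on $\Delta,\kappa,v,n$.

Since the $\gamma_j$ anticommute, $\|[\gamma_j,[\gamma_l,Y]]\|\le2\|[\gamma_j,Y]\|^{1/2}\|[\gamma_l,Y]\|^{1/2}$. So (\ref{comm}) gives
\begin{equation}\label{Yb}
\|[B,Y_i(t)]\|\lesssim y(t)\,,\qquad\|[B,[Y,\psi(\xi)](t)]\|\lesssim\rho(\xi)\,(x+y)(t)\,.
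\end{equation}
With $\xi_t=\ep{-\I kt}\xi$, Duhamel's formula reads
\begin{equation}\label{duh}
\psi(\xi)(t)=\psi(\xi_t)+\I\int_0^t\bigl(g\langle\xi_{t-t'},w\rangle d-g^2[Y,\psi(\xi_{t-t'})]\bigr)(t')\,dt'\,,
\end{equation}
whence
\begin{equation}\label{duh2}
\|[B,\gamma(\xi)(t)]\|\lesssim\|[B,\psi(\xi_t)]\|+\int_0^t\rho(\xi_{t-t'})\,(gx+g^2y)(t')\,dt'\,.
\end{equation}
Below, $*$ is convolution on $[0,\infty)$ and $q$ stands for rapid functions independent of $g$ and $A$. By $x_0,y_0$ we denote rapid functions with bounds proportional to norms of $A$. Summing (\ref{duh2}) over $\xi=e_j$ with weights $\rho_j$, and using (\ref{herm}), we find
\begin{equation}\label{yineq}
y\lesssim y_0+q*(gx+g^2y)\,.
\end{equation}

In the resonant regime we also need the damping of $d$. Its equation of motion is
\[
\partial_td(t)=\I\bigl((E_d+g^2Y_1)d+g\psi(w)+g^2Y_2\bigr)(t)\,.
\]
Insert (\ref{duh}) and set $D(t)=[B,d(t)]$, $\chi(t)=\langle w_t,w\rangle$. By (\ref{Yb}),
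\[
\partial_tD=\I(E_d+g^2Y_1(t))D-g^2\chi*D+\mathcal R\,,\qquad\|\mathcal R\|\lesssim gy_0+g^2y+g^3q*(x+y)\,.
\]
The function $\tilde\chi(t)=\int_t^\infty\chi(t')\ep{-\I E_d(t'-t)}dt'$ is rapid, and $\lambda=\tilde\chi(0)$ has real part $\pi|w(E_d)|^2\ge c>0$. Using $\partial_t\tilde\chi=\I E_d\tilde\chi-\chi$, one checks that $D_1=D-g^2\tilde\chi*D$ satisfies
\[
\partial_tD_1=\bigl(\I E_d+\I g^2Y_1(t)-g^2\lambda\bigr)D_1+g^4(\I Y_1(t)-\lambda)\,\tilde\chi*D+\mathcal R\,.
\]
The term $g^2Y_1$ is of the same order as the damping. However, it is self-adjoint, so that it generates left multiplication by unitaries and does not affect norms. With $\mathcal E(t)=g^2\ep{-cg^2t}$, which has integral $1/c$, we conclude that
\begin{equation}\label{xineq}
x\lesssim x_0+g^2q*x+\mathcal E*\bigl(y+gq*(x+y)\bigr)\,.
\end{equation}

By (\ref{yineq}, \ref{xineq}), $z=x+g^{-1/2}y$ obeys $z\le z_0+q_g*z$, where $z_0$ and $q_g$ are rapid at fixed $g$ and $\int q_g\lesssim g^{1/2}$. We fix $g_0$ so that $\int q_g\le1/2$. Given $m$, choose $\eta>0$ with $\int(1+\eta t)^mq_g\,dt\le3/4$. The weight being submultiplicative, $\sup(1+\eta t)^mz\le4\sup(1+\eta t)^mz_0$. This proves the claim. In the blockade regime $x=0$, and the same argument applies directly to (\ref{yineq}), uniformly in $g(u)\in[0,g]$.

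\smallskip\noindent\emph{Step 3: the map $\Phi$.}
Let $\Phi^t=\sigma_{-t}(\ep{\I H_et}B\ep{-\I H_et})$. By (\ref{He}, \ref{Yb}), $\|\partial_t\Phi^t\|\lesssim x+y$, so $\Phi^t$ converges rapidly. Taking $\xi=\ep{\I kt}e_j$ in (\ref{duh2}) gives
\[
\|[\gamma_j,\Phi^t]\|\lesssim\|[B,\psi(e_j)]\|+j^{-m}\int_0^\infty\langle t'\rangle^{2m}(x+y)(t')\,dt'\,.
\]
Hence the limit is localized. It commutes with $d$ and $d^*$ because $x(t)\to0$. It is therefore of the form $\Phi(A)P$ with $\Phi(A)\in\fA$. Part (i) follows from (\ref{inter}), from (\ref{asab}) applied to $[W,\sigma_t(\Phi(A))]$, and from $WW^*\Pi=\Pi$. The algebraic properties hold by construction.

For (ii), the formulae of Step 1 show that $P$, $W$, $B$ and $H_e-H_fP$ are tame. The $u$-derivatives of $\Phi^t$ are thus bounded by powers of $L$ and $\langle t\rangle$. Multiply by the partition of unity. Interpolation applied to $\Phi^{t+1}-\Phi^t$, $t\in\mathbb N$, then shows that $\Phi(A)P$ is tame, and so is its partial trace $\Phi(A)$. Applied to $[\gamma_j,\Phi(A)]$, it gives tameness in $|\cdot|_m$.

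For (iii), let $\approx$ denote equality up to $\OL$. By (\ref{LR}), $\tau^S_t(A)$ commutes with $a_\alpha$ and $a_\alpha^*$ up to such errors, for $|t|\le cL$. By Duhamel's formula, $A_S=\int f\tau_t^S(A)dt$ then satisfies $A_S\approx\bar A$ and commutes in the same sense with $F$, $a_\alpha$, $a_\alpha^*$. It commutes with $P_S$ exactly, since $\delta<\Delta/4$. In the resonant regime the $2\times2$ matrix $A_SP_S$ thus almost commutes with $t_\alpha d$ and its adjoint, and some $|t_\alpha|^2\ge\kappa/2n$. So $A_SP_S\approx\langle A\rangle_SP_S$ in either regime. Hence $\bar AW\approx\langle A\rangle_SW$, which implies (iii).\hfill$\blacksquare$

\medskip
We next need some properties of the Fermi sea. An \emph{excitation} is a particle or a hole. Its annihilator is $b_\alpha(k)=\psi_\alpha(k)$ for $k>0$ and $b_\alpha(k)=\psi_\alpha^*(k)$ for $k<0$.

\begin{lm}\label{sea}
Let $B\in\fA$.
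\begin{enumerate}
\item The part of $B\Omega$ with at least two excitations and energy at most $\eta$ has norm $\lesssim\eta|B|_1$.
\item If $B(u)$ is smooth and vanishes near $u=0,1$, then the part of $\int_0^{1/\eps}\ep{\I H_ft}B(\eps t)\Omega\,dt$ with at least two excitations has norm $\lesssim\sup_u|B''|_1$, uniformly in $\eps$.
\item If $B$ is even and $\ell\ge1$, then
\[
\Bigl\|\Bigl(\frac1\ell\int_0^\ell\sigma_t(B)dt-\langle\Omega,B\Omega\rangle\Bigr)(H_f+1)^{-1/2}\Bigr\|\lesssim\ell^{-1/8}|B|_1\,.
\]
\end{enumerate}
\end{lm}

\noindent{\bf Proof.} i) Since $\psi(k)=\frac12\sum_je_j(k)\gamma_j$,
\[
\|b(k)b(k')B\Omega\|\le\|[b(k),[b(k'),B]]\|\lesssim\sum_{j,l}\min\bigl(\|[\gamma_j,B]\|,\|[\gamma_l,B]\|\bigr)\lesssim|B|_1\,.
\]
The squared norm in question is at most the integral of the square of the left side over $|k|,|k'|\le\eta$, summed over channels.

ii) On $H_f\le\eps$ use (i) directly. On $2^p\eps<H_f\le2^{p+1}\eps$ integrate by parts twice. By (i) the result is $\lesssim\eps^{-1}4^{-p}\,2^p\eps\sup|B''|_1$, which is summable over $p\ge0$.

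iii) Let $\langle\Omega,B\Omega\rangle=0$ and call the time average $B_\ell$. By (i), $\|B_\ell\Omega\|\lesssim(\eta+(\ell\eta)^{-1})|B|_1$. We take $\eta=\ell^{-1/2}$.

To compare a vector $\zeta$ with $\Omega$, adjoin a second copy $\tilde\gamma$ of the fields, anticommuting with the first. Let $\zeta_\vartheta$ arise from $\zeta\otimes\Omega$ by the second quantized rotation $\gamma\mapsto\gamma\cos\vartheta+\tilde\gamma\sin\vartheta$. The expectation of $X=B_\ell^*B_\ell$ in $\zeta_\vartheta$ is $\|B_\ell\zeta\|^2$ at $\vartheta=0$ and $\|B_\ell\Omega\|^2\|\zeta\|^2$ at $\vartheta=\pi/2$. Its derivative is the expectation of $\mathcal DX=\frac12\sum_j\tilde\gamma_j[\gamma_j,X]$. Here $\mathcal D$ is the derivation $\gamma\mapsto\tilde\gamma$, and it commutes with the free evolution.

Thus $\mathcal DX$ is an average over $t\in[0,\ell]$ of sums $\sum_j\tilde\gamma(\ep{\I kt}e_j)X_{j,t}$, where $X_{j,t}$ belongs to the first copy and $\|X_{j,t}\|\le\|B\|\|[\gamma_j,B]\|$. Write $\gamma(\xi)=b(\xi)+b(\xi)^*$, with $b(\xi)$ the annihilating part, and likewise for $\tilde\gamma$. Move $\tilde b$ to the right and use $\|\tilde b(\xi)\zeta_\vartheta\|\le\|b(\xi)\zeta\|$. This gives
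\[
\|B_\ell\zeta\|^2\lesssim\|B_\ell\Omega\|^2\|\zeta\|^2+|B|_1^2\,\|\zeta\|\,\sup_j\frac1\ell\int_0^\ell\|b(\ep{\I kt}e_j)\zeta\|\,dt\,.
\]
The modes $|k|\le\eta$ contribute $\lesssim\eta^{1/2}\|\zeta\|$ to the last average. By Plancherel's theorem the others contribute $\lesssim(\ell\eta)^{-1/2}\|H_f^{1/2}\zeta\|$.\hfill$\blacksquare$

\medskip\noindent{\bf The ground state.}
For even, localized $A$ let $A_\ell=\ell^{-1}\int_0^\ell\tau_t(A)dt$. Then
\begin{equation}\label{Kl}
A=A_\ell+\I[H,K_\ell]\,,\qquad K_\ell=-\int_0^\ell(1-t/\ell)\tau_t(A)\,dt\,.
\end{equation}
At fixed $L$ we have $\|K_\ell\|\lesssim\ell$ and, for admissible $A$, $\|K_\ell'\|\lesssim\ell^2$. By (\ref{filter}), replacing $A$ by $\bar A$ changes $A_\ell$ by $O(1/\ell)$. Also $H_f\le H-E+g\|V\|$. Lemmas~\ref{moller}(i) and \ref{sea}(iii), together with $\|(1-\Pi)\zeta\|\lesssim\|(H-E)\zeta\|$, now yield
\begin{equation}\label{erg}
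\|(A_\ell-\langle\Omega,\Phi(A)\Omega\rangle)\zeta\|\lesssim\ell^{-1/8}\|\zeta\|+\|(H-E)\zeta\|\,.
\end{equation}
By (\ref{Kl}, \ref{erg}) the limit (\ref{gs}) exists for every sequence, and
\begin{equation}\label{om}
\omega(A)=\langle\Omega,\Phi(A)\Omega\rangle\,.
\end{equation}
It is invariant under $\tau_t$. By Lemma~\ref{sea}(iii), for even $B\in\fA$,
\begin{equation}\label{ces}
\omega(\sigma_t(B))\to\langle\Omega,B\Omega\rangle\quad\text{in Ces\`aro mean as }t\to\infty\,.
\end{equation}
The function $E(u)$ is Lipschitz, and $E(u+h)\le E(u)+h\omega(H')+O(h^2)$ by the variational principle. So $E'=\omega(H')$ almost everywhere, and $E$ is tame by (\ref{om}).

The last result of this section passes from the frozen to the driven dynamics. It is proved in the Appendix.

\begin{lm}\label{adia}
Let $A$ be admissible.
\begin{enumerate}
\item If $A$ is even, then $\eps\int U^*AU\Psi_0\,dt\to\bigl(\int_0^1\omega_u(A)du\bigr)\Psi_0$ as $\eps\to0$.
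\item If $\Phi(A)$ vanishes near $u=0,1$, then
\[
\Bigl\|\int U^*\bar AU\Psi_0\,dt-\int_0^{1/\eps}\ep{\I H_ft}\Phi_{\eps t}(A)\Psi_0\,dt\Bigr\|
\]
is bounded as $\eps\to0$, uniformly for $A$ with common bounds. If $\Phi(A)$ and $\bar A\Pi$ are $\OL$, then so is its limit superior.
\end{enumerate}
\end{lm}

\section{Proofs}\label{s4}

We derive the two theorems from Lemma~\ref{main}, and then prove that lemma.

\medskip\noindent{\bf Proof of Theorem~\ref{thm1}.}
i) The function $\mathcal A$ is well-defined by (\ref{om}). Set
\[
c_{\alpha\beta}(k)=\langle\Omega,[\Phi(a_\alpha),\psi_\beta^*(k)]\Omega\rangle\,.
\]
By Lemma~\ref{moller} this is a Schwartz function, uniformly in $u$ and $L$, and it is tame. Since $\Phi(a_\alpha)$ lowers the charge by one, the part of $\Phi(a_\alpha)\Omega$ with one excitation is a hole with wave function $c_{\alpha\beta}(k)$, $k<0$. That of $\Phi(a_\alpha)^*\Omega$ is a particle with wave function $\overline{c_{\alpha\beta}(k)}$, $k>0$.

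Let $\xi\in C_c^\infty$ be supported where $\hat f=1$. Differentiating $\tau_{-t}\sigma_t(\psi_\beta^*(\xi))$ and using the invariance of $\omega$, we obtain
\[
\omega\bigl([\tau_t(a_\alpha),\sigma_t(\psi_\beta^*(\xi))]\bigr)=-\I g\int_0^t\langle v,\ep{\I kt'}\xi\rangle\mathcal A_{\alpha\beta}(t')\,dt'\,.
\]
The limit $t\to\infty$ is unchanged if $a_\alpha$ is replaced by $\bar a_\alpha$, since this replaces $\xi$ by $\hat f\xi=\xi$. By Lemma~\ref{moller}(i), applied to $a_\alpha$ and $a_\alpha^*$, the left side then becomes $\omega(\sigma_t([\Phi(a_\alpha),\psi_\beta^*(\xi)]))+o(1)$. Hence, by (\ref{ces}),
\begin{equation}\label{lsz}
\int c(k)\xi(k)\,dk=-\I g\int_0^\infty\langle v,\ep{\I kt}\xi\rangle\mathcal A(t)\,dt\,.
\end{equation}
So $c=gvG$ near $0$, and $G$ is smooth there. Moreover
\begin{equation}\label{M}
M:=S-1=-2\pi\I gv(0)c(0)
\end{equation}
is tame, and vanishes near $u=0,1$.

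In the same way, invariance, Lemma~\ref{moller}(i) and (\ref{ces}) give
\[
\omega\bigl([\tau_t(\bar a_\alpha),\bar a_\beta^*]\bigr)=\langle\Omega,[\sigma_t(\Phi(a_\alpha)),\Phi(a_\beta)^*]\Omega\rangle\,.
\]
Near $k=0$ the Fourier transform of the left side is $\I(G-G^*)_{\alpha\beta}$. On the right, states with one excitation contribute $2\pi(cc^*)_{\alpha\beta}$. The others contribute a measure whose total variation on $[-\eta,\eta]$ is $O(\eta^2)$, by Lemma~\ref{sea}(i). Averaging over $[-\eta,\eta]$ and letting $\eta\to0$, we get
\[
\I(G(0)-G(0)^*)=2\pi g^2v(0)^2G(0)G(0)^*\,.
\]
By (\ref{S}) this says $SS^*=1$.

\smallskip\noindent
ii) We count the excitations in $\Psi^\eps$, at fixed $L$. By Lemma~\ref{main}(i), the mean number of those with $|k|>\nu_0\eps$, gapped modes included, is $O(1/\nu_0)$ uniformly in $\eps$. For $k=\nu\eps$ with $0<\nu\le\nu_0$, the equation of motion of $\psi_\alpha(k)$ gives, for almost every $k$,
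\[
\|b_\alpha(k)\Psi^\eps\|=v(k)\Bigl\|\int U^*AU\Psi_0\,dt\Bigr\|\,,\qquad A(u)=\ep{\I\nu u}g(u)a_\alpha\,.
\]
By (\ref{filter}, \ref{ibp}) and Lemmas~\ref{adia}(ii) and \ref{sea}(ii), the last integral is a one-hole state up to $O(1)$, uniformly in $\nu$. The wave function of that state in channel $\beta$, at energy $-\nu'\eps$, is
\[
\eps^{-1}\int_0^1\ep{\I(\nu+\nu')u}g(u)c_{\alpha\beta}(-\nu'\eps;u)\,du\,.
\]
The integral here is rapid in $\nu'$, uniformly in $\eps$. By (\ref{M}) and dominated convergence,
\[
\eps\|b_\alpha(\nu\eps)\Psi^\eps\|^2\to\frac1{(2\pi)^2}\sum_\beta\int_0^\infty|\hat M_{\alpha\beta}(\nu+\nu')|^2d\nu'\,,\qquad\hat M(\nu)=\int_0^1\ep{\I\nu u}M\,du\,,
\]
boundedly in $\nu$. For holes, $k=-\nu\eps$, the same computation with $a_\alpha^*$ gives $\hat M_{\alpha\beta}(-\nu-\nu')$ instead. Integrate over $\nu$ and let $\nu_0\to\infty$. The mean number of holes minus particles in channel $\alpha$ tends to
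\[
-\frac1{(2\pi)^2}\sum_\beta\int_{\mathbb R}\nu|\hat M_{\alpha\beta}(\nu)|^2d\nu=\frac1{2\pi\I}\int_0^1(M'M^*)_{\alpha\alpha}\,du=\frac1{2\pi\I}\int_0^1(S'S^*)_{\alpha\alpha}\,du\,,
\]
where we used $\int M'du=0$. Since $S$ depends only on $s$ and on the coupling, the contributions from raising and lowering the coupling cancel. Summing over $\alpha\le n$ gives (\ref{bpt}).\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem~\ref{thm2}.}
i) Let $\alpha$ and $\beta$ belong to opposite ends. By (\ref{LR}), $\mathcal A_{\alpha\beta}(t)=\OL$ for $t$ up to a constant times $L$. In (\ref{lsz}) take $\xi(k)=\ell\xi_0(\ell k)$ with $\ell=L^{1/2}$, where $\xi_0$ has integral $1$ and vanishing moments of orders $1,\dots,m-1$. The left side is $c_{\alpha\beta}(0)+O(\ell^{-m})$. The right side is $\OL$, because $\langle v,\ep{\I kt}\xi\rangle$ is rapid in $t/\ell$. As $m$ is arbitrary, (\ref{M}) gives the claim.

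\smallskip\noindent
ii) Restrict $N_-$ to the sample. The operator $\mathcal N=Q-N_-$ commutes with $V$ and $H_{\rm leads}$, so that $\I[H,\mathcal N]=J$. This commutator is bounded, and thus $U$ preserves the domain of $Q$. By (\ref{filter}, \ref{ibp}),
\[
U^*(\mathcal N-\mathcal IJ)U\Psi_0\Big|_0^{1/\eps}=\int U^*\bar JU\Psi_0\,dt-\eps\int U^*(\mathcal IJ)'U\Psi_0\,dt\,.
\]
At $u=0,1$ the leads are decoupled and $\mathcal N-\mathcal IJ=Q-\overline{N_-}$. The sample operator $\overline{N_-}$ is the same at both ends of the path, and it has the gapped ground state of $H_S(0)$ as an eigenvector. By Lemma~\ref{main}(i), in $\Psi^\eps$ the sample is in that state up to $O(\eps)$. Since $Q\Psi_0=0$, the left side is $U(1/\eps)^*Q\Psi^\eps+O(\eps)$. Parts (ii) and (iii) of Lemma~\ref{main} give
\[
\limsup_{\eps\to0}\|(Q-Q_L)\Psi^\eps\|=\OL\,.
\]
The spectrum of $Q$ is $\mathbb Z$, so $\operatorname{dist}(Q_L,\mathbb Z)=\OL$. Together with $Q_L\to Q_T$ this implies $Q_T\in\mathbb Z$ and $Q_L=Q_T+\OL$.

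\smallskip\noindent
iii) The statement on $\langle Q_{BPT}\rangle$ follows from (ii). By unitarity and (i), $RR^*=1-T'T'^*=1+\OL$. As $S$ is tame,
\[
\tr\bigl((dS)S^*P_l\bigr)=\tr\bigl((dR)R^*+(dT')T'^*\bigr)=d\log\det R+\OL\,.
\]
By (\ref{bpt}) the winding number of $\det R$ differs from $Q_T$ by $\OL$. Both are integers.\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Lemma~\ref{main}.}
If $A$ is even and $\omega(A)=0$, then by (\ref{om}) every component of $\Phi(A)\Omega$ has at least two excitations. In that case Lemma~\ref{sea}(ii) bounds the whole second integral in Lemma~\ref{adia}(ii).

\smallskip\noindent
i) The family $A=H'-E'$ is admissible, vanishes near the ends, and has $\omega(A)=0$. By the remark just made and (\ref{filter}, \ref{ibp}), $\int U^*AU\Psi_0\,dt=O(1)$. Multiplied by $\eps$, this integral is $U(1/\eps)^*(H(1)-E(1))\Psi^\eps$.

\smallskip\noindent
ii) There is no persistent current. Indeed, $E\le\ep{\I\phi\mathcal N}H\ep{-\I\phi\mathcal N}=H-\phi J+O(\phi^2)$ for all real $\phi$, and so $\omega(J)=0$. Next, $J$ is central and $\langle J\rangle_S=0$, since $J$ is a commutator with $H_S$. Thus $\Phi(J)$ and $\bar J\Pi$ are $\OL$. They vanish where $g(u)=0$, since there $W=P$ and $\bar JP=0$. The norms $\|[\gamma_j,\Phi(J)]\|$ are both $\OL$ and rapid in $j$. Hence $|\Phi(J)|_m=\OL$, and by interpolation the same holds for the derivatives. Lemmas~\ref{adia}(ii) and \ref{sea}(ii) give the claim.

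\smallskip\noindent
iii) Let $K_S=\int f_1(t)\tau_t^S(J)dt$. By (\ref{LR}) and Duhamel's formula, the tame family $\mathcal IJ-K_S$ is $\OL$, and hence so is its derivative. Moreover
\[
\dot K_S=\int dt\,f_1(t)\Bigl(\tau_t^S(\dot J)+\I\int_0^t[\tau^S_{t'}(\dot H_S),\tau_t^S(J)]\,dt'\Bigr)\,.
\]
By (\ref{LR}) this operator is central. The contribution of the term of $\dot H_S$ at $x$ is rapid in $|x|$, uniformly in $L$, and converges in norm to its counterpart for the infinite chain. Lemmas~\ref{adia}(i) and \ref{moller}(iii) give the first statement, with $Q_L=-\oint\langle\dot K_S\rangle_S\,ds$.

Any weak-$*$ limit point of $\langle\cdot\rangle_S$ is a ground state of the infinite chain. Under (B) we may therefore compute $\lim\langle\dot K_S\rangle_S$ term by term in the state $\Omega_s$. The term with $\dot J$ vanishes because $f_1$ is odd. Since $\hat f_1(k)=(1-\hat f(k))/\I k$, we have $\int dt\,f_1(t)\int_0^t\ep{\I kt'}dt'=-k^{-2}$ for $|k|\ge\Delta$. The components along $\Omega_s$ cancel in the commutator, and the term at $x$ becomes
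\[
\I\bigl(\langle J\Omega_s,H_\infty^{-2}\dot h_x\Omega_s\rangle-\langle\dot h_x\Omega_s,H_\infty^{-2}J\Omega_s\rangle\bigr)=-2\operatorname{Im}\langle J\Omega_s,H_\infty^{-2}\dot h_x\Omega_s\rangle\,.
\]
Thus (\ref{QT}) converges absolutely, and $Q_L\to Q_T$ by dominated convergence.\hfill$\blacksquare$

\appendix
\section{Adiabatic evolution}

We prove Lemma~\ref{adia}. Subtracting the tame function $E(u)$ from $H(u)$ changes $U$ only by a phase. We therefore assume $E=0$, so that $\omega(H')=0$. Constants may depend on $L$ until the last paragraph.

\medskip\noindent{\bf The state keeps a low energy.}
Let $\Psi(t)=U(t)\Psi_0$ and $\zeta_p=(\I\partial_t)^p\Psi$. These derivatives exist. Indeed, for small $h$, $\Psi(t+h)$ solves the equation with Hamiltonian $H(\eps t+\eps h)$ and the same initial value, and the Dyson series is smooth in $h$. As $H$ is closed, $\zeta_p\in D(H)$ and
\begin{equation}\label{zp}
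\zeta_{p+1}=H\zeta_p+\Xi_p\,,\qquad\Xi_p=\sum_{j=1}^p\binom pj(\I\eps)^j(\partial_u^jH)\zeta_{p-j}\,.
\end{equation}
We claim that
\begin{equation}\label{low}
\sup_t\|\zeta_p\|\lesssim\eta^p\,,\qquad\eta=\eps^{1/17}\,.
\end{equation}
Let $p\ge1$ and assume this for all lower orders. Then $\|\Xi_p\|\lesssim\eps\eta^{p-1}$, $\|\Xi_{p-1}\|\lesssim\eps\eta^{p-2}$, and
\[
\partial_t\|\zeta_p\|^2=2p\eps\operatorname{Re}\langle\zeta_p,H'\zeta_{p-1}\rangle+O(\eps\eta^p\|\zeta_p\|)\,.
\]
Decompose $H'$ by (\ref{Kl}) with $\ell=\eta^{-8}$, so that $\ell^{-1/8}=\eps\ell^2=\eta$ and $\eps\ell\le\eta^2$. By (\ref{erg}, \ref{zp}),
\[
\|(H')_\ell\,\zeta_{p-1}\|\lesssim\eta^p+\|\zeta_p\|\,,
\]
and by (\ref{zp}),
\[
\partial_t\langle\zeta_p,K_\ell\zeta_{p-1}\rangle=\langle\zeta_p,\I[H,K_\ell]\zeta_{p-1}\rangle+O(\eta^p\|\zeta_p\|+\eta^{2p})\,.
\]
Hence $\mathcal M=\|\zeta_p\|^2-2p\eps\operatorname{Re}\langle\zeta_p,K_\ell\zeta_{p-1}\rangle$ satisfies
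\[
|\partial_t\mathcal M|\lesssim\eps(\|\zeta_p\|^2+\eta^{2p})\,,\qquad\bigl|\mathcal M-\|\zeta_p\|^2\bigr|\lesssim\eta^p\|\zeta_p\|\,.
\]
Since $\zeta_p(0)=0$, Gronwall's inequality gives (\ref{low}).

\medskip\noindent{\bf Proof of (i).}
Use (\ref{Kl}) with the same $\ell$. By (\ref{ibp}) the commutator contributes $O(\eps\ell^2)$. By (\ref{erg}, \ref{low}), $A_\ell-\omega(A)$ contributes $O(\eta)$.

\medskip\noindent{\bf Proof of (ii).}
Let $\theta=\theta(H)$, where $\theta$ is smooth, zero below $6\delta$ and one above $7\delta$. By (\ref{zp}), $\|\theta\zeta_p\|\lesssim\|\theta\zeta_{p+1}\|+\|\Xi_p\|$. Iterating from $p=2$ to $p=17$ gives $\theta\zeta_2=O(\eps\eta)$. Since $\zeta_2=H^2\Psi+\I\eps H'\Psi$,
\begin{equation}\label{high}
\theta\Psi=-\I\eps\,\theta H^{-2}H'\Psi+O(\eps\eta)\,.
\end{equation}
The operator $\bar A\theta H^{-2}H'$ has its range in $\Ran1(H\ge5\delta)$. It can thus be written as $HB$ with $B$ bounded. We can take $B$ smooth in $u$, because the functions of $H$ involved are smooth functions of $(H+1)^{-1}$. From
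\[
U^*HB\Psi=-\I\partial_t(U^*B\Psi)+\I\eps U^*B'\Psi+U^*B\zeta_1
\]
and (\ref{low}, \ref{high}) we conclude that
\begin{equation}\label{high2}
\int U^*\bar A\theta\Psi\,dt=O(\eta)\,.
\end{equation}

For the low energies write $\Phi=\Phi_u(A)$, extended by zero to $u>1$, and define
\begin{gather*}
D(r)=\bigl(\tau_r(\bar A)-\sigma_r(\Phi)\bigr)(1-\theta)\,,\qquad K=\int_0^\infty D(r)\,dr\,,\\
\Lambda=\Phi-\I g(u)\int_0^\infty[V,\sigma_r(\Phi)]\,dr\,.
\end{gather*}
By Lemma~\ref{moller}, $D(r)$ is rapid and its $u$-derivatives are bounded by powers of $\langle r\rangle$ and $L$. So $K$ is tame, by interpolation. Integrating
\[
\partial_rD=\I[H,D]+\I g(u)[V,\sigma_r(\Phi)](1-\theta)
\]
over $r\ge0$ yields
\begin{equation}\label{dec}
\bar A=\Lambda-\I[H,K]+\bar A\theta-\Lambda\theta\,.
\end{equation}
To integrate $\Lambda$, let $X(t)=\int_0^\infty\sigma_r(\Phi_{\eps t+\eps r})\,dr$. Then $\partial_tX+\I[H_0,X]=-\Phi_{\eps t}$, and (\ref{asab}) with $m=3$ gives
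\[
\partial_t(U^*XU)=-U^*\Lambda U+O\bigl(\eps\sup_u|\Phi'|_4\bigr)\,.
\]
Here $X(1/\eps)=0$, and $X(0)\Psi_0$ is the second integral in the lemma.

The other three terms of (\ref{dec}) are handled by (\ref{ibp}), (\ref{high2}) and (\ref{high}), in that order. Altogether the norm in the lemma is at most
\[
C\sup_u\bigl(|\Phi'|_4+\|K\|+\|K'\|+|\Phi|_4\|H'\|\bigr)+O(\eta)\,,
\]
where $C$ does not depend on $L$. This proves boundedness. Suppose finally that $\Phi$ and $\bar A\Pi$ are $\OL$. Then so are $D(r)$ and $[\gamma_j,\Phi]$, uniformly in $r$ and $j$. Taking geometric means with their rapid bounds shows that $K$ and $|\Phi|_4$ are $\OL$. By interpolation so are $K'$ and $|\Phi'|_4$, while $\|H'\|$ is bounded by a power of $L$.\hfill$\blacksquare$

\end{document}
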